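\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{{\mathbb R}}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{theo}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}
\title{Optimal constants in dimension-free isoperimetry\\ for the uniform enlargement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barthe and Huou characterized the isoperimetric inequalities which pass, up to a constant, from a metric probability space to all its powers with the supremum distance. We find the optimal constants in both directions of this characterization. For every space with a positive isoperimetric profile, and without any regularity hypothesis, this gives the dimension-free profile by an explicit formula, up to a factor $2$. We also show that no exact formula in terms of the profile exists: there are two spaces with the same profile, only one of which tensorizes without loss.
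\end{abstract}

\section{Introduction}

In this article, a \emph{space} is a separable metric space $(X,d)$ with a Borel probability measure $\mu$ which is not a Dirac mass. The enlargements of a Borel set $A$ are the sets $A_h=\{x:\ d(x,A)<h\}$, $h>0$. The boundary measure of $A$ and the isoperimetric profile of the space are
\[
\mu^+(A)=\liminf_{h\to0^+}\frac{\mu(A_h)-\mu(A)}h,\qquad
I_\mu(t)=\inf\big\{\mu^+(A):\ \mu(A)\in\{t,1-t\}\big\},
\]
with $\inf\emptyset=+\infty$. Products always carry the product measure and the supremum distance. Our object of study is the infinite-dimensional profile
\[
I_{\mu^\infty}=\inf_{n\ge1}I_{\mu^n},
\]
which encodes the best isoperimetric inequality common to all powers of the space.

The case of the cube was solved by Bollob\'as and Leader \cite{BL}. General products were studied by Bobkov \cite{Bo96,Bo97}, Bobkov and Houdr\'e \cite{BoH00} and Barthe \cite{Ba}. For the parallel problem with the Euclidean product distance, see \cite{Mi,Yu}. Call a function $J:[0,1]\to[0,+\infty]$ \emph{symmetric} if $J(0)=0$ and $J(1-t)=J(t)$ for all $t$. Product sets lead to the two-point inequality
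\begin{equation}\label{eq:and}
J(ab)\le aJ(b)+bJ(a),\qquad a,b\in[0,1].
\end{equation}
Bobkov proved that, for a \emph{concave} symmetric $J$, condition \eqref{eq:and} is enough for the inequality $I_\mu\ge J$ to pass to all powers without loss.

The closest work to ours is that of Barthe and Huou \cite{BH}, who allow a constant loss and do not need concavity. Put $J_1(t)=t\log(1/t)$. For a symmetric $J$, let $D(J)$ be the smallest $D\ge1$ such that
\[
\frac{J(t)}{J_1(t)}\le D\,\frac{J(s)}{J_1(s)}\qquad\text{whenever } 0<t\le s<1,
\]
and $D(J)=+\infty$ if there is none. Theorem 4 of \cite{BH} asserts that
\begin{equation}\label{eq:BH}
I_\mu\ge J\ \Longrightarrow\ I_{\mu^\infty}\ge \frac{J}{c_D},\qquad c_D=2\Big(\frac{D}{\log2}\Big)^2,\quad D=D(J).
\end{equation}
For concave $J$ they obtain $c_D=2D$, and $c_1=1$. The space has to satisfy a hypothesis $(\mathcal H)$: the modulus of gradient of a locally Lipschitz function on $X^m\times X^n$ is almost everywhere the sum of the two partial ones. Conversely, Theorem 5 of \cite{BH} asserts that $I_{\mu^\infty}$ is continuous and that $D(I_{\mu^\infty})$ is finite, with a bound depending on the space. It requires a hypothesis $(\mathcal R)$: the profile $I_\mu$ is finite, and in each power, each measure is achieved by almost optimal sets for which the above lower limit is a limit.

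Our first purpose is to put both theorems in their optimal form. We prove \eqref{eq:BH} on every space with $c_D=D$, which is best possible for each $D$. We prove that $D(I_{\mu^\infty})\le2$ as soon as $I_\mu$ is positive on $(0,1)$, and $2$ is best possible. For such spaces it follows that
\[
I_\mu^\flat\le I_{\mu^\infty}\le 2I_\mu^\flat,
\]
where, for a symmetric $J$, we set $J^\flat(0)=J^\flat(1)=0$ and
\begin{equation}\label{eq:flat}
J^\flat(t)=\min\Big\{J_1(t)\inf_{t\le s<1}\frac{J(s)}{J_1(s)},\ \ J_1(1-t)\inf_{1-t\le s<1}\frac{J(s)}{J_1(s)}\Big\},\qquad 0<t<1 .
\end{equation}
One would then like an exact formula, and the natural guess is that $I_{\mu^\infty}$ is the largest symmetric minorant of $I_\mu$ satisfying \eqref{eq:and}. Our second purpose is to refute this guess, together with all others: $I_{\mu^\infty}$ is not determined by $I_\mu$.

Section 2 recalls Bobkov's method and derives from it a criterion for tensorization without loss which does not involve concavity. The optimal constants are obtained in Section 3. Section 4 contains the counterexample, and Section 5 a consequence for influences.

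We end with some notation. We use the convention $0\times\infty=0$, and write $Q(t)=t(1-t)$. The set of non-increasing step functions $f:[0,1]\to[0,1]$ is denoted by $\mathcal S$. For $f\in\mathcal S$ let $f^*(y)=|\{f>y\}|$, where $|\cdot|$ is Lebesgue measure. Then $f^*\in\mathcal S$, $f^{**}=f$ almost everywhere and $\int f^*=\int f$. Unmarked integrals are taken over $[0,1]$.

\section{Tensorization without loss}

All our examples are built from the following result of Bobkov and Houdr\'e; see also \cite[Proposition 1]{BH}.

\begin{prop}[\cite{BoH97}]\label{prop:line}
Let $J$ be symmetric, and finite, continuous and positive on $(0,1)$. Assume that $J(a+b)\le J(a)+J(b)$ whenever $a+b<1$. Then there is an even probability measure $\nu_J$ on $\R$, whose distribution function $F$ satisfies $F'=J(F)$ on $\{0<F<1\}$, and such that $I_{\nu_J}=J$. If $J$ is concave, then the subadditivity is automatic and $\nu_J$ is log-concave.
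\end{prop}

The next two lemmas contain the method of Bobkov \cite{Bo96,Bo97}, combined with the integration argument of \cite{BoH97}. We give proofs, because we need non-symmetric functions and different factors, and do not assume $(\mathcal H)$.

Let $\mathcal C$ be the set of continuous functions $U:[0,1]\to\R^+$ which are positive on $(0,1)$ and such that $1/U$ is integrable neither near $0$ nor near $1$. In particular $U(0)=U(1)=0$. We say that $\mu$ \emph{admits} $U$ if $\mu^+(A)\ge U(\mu(A))$ for all Borel sets $A$.

\begin{lem}\label{lem:product}
Let $U,V,W\in\mathcal C$ be such that
\begin{equation}\label{eq:UVW}
W\Big(\int f\Big)\le\int V(f)+\int U(f^*)\qquad\text{for all }f\in\mathcal S .
\end{equation}
If $(X,\mu)$ admits $U$ and $(Y,\nu)$ admits $V$, then $\mu\otimes\nu$ admits $W$.
\end{lem}

\begin{proof}
The map $\Phi(r)=\int_{1/2}^r ds/U(s)$ is a $C^1$ diffeomorphism from $(0,1)$ onto $\R$. Put $R^U_h(r)=\Phi^{-1}(\Phi(r)+h)$, with $R^U_h(0)=0$ and $R^U_h(1)=1$. This is an increasing homeomorphism of $[0,1]$, and $\partial_hR_h^U=U(R^U_h)$. If $m:\R^+\to[0,1]$ is non-decreasing, then
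\begin{equation}\label{eq:comp}
m'\ge U(m)\ \text{ a.e.}\quad\Longrightarrow\quad m(h)\ge R^U_h(m(0)).
\end{equation}
Indeed, we may assume that $m(0)>0$ and $m(h)<1$. Then $\Phi\circ m$ is non-decreasing on $[0,h]$, with derivative at least $1$ almost everywhere.

For a Borel set $E\subset X$ we have $(E_h)_\varepsilon\subset E_{h+\varepsilon}$. Hence \eqref{eq:comp} applies to $m(h)=\mu(E_h)$, $m(0)=\mu(E)$, and gives $\mu(E_h)\ge R^U_h(\mu(E))$. The same holds for $\nu$ and $V$.

Now let $A\subset X\times Y$ be Borel, with sections $A^x\subset Y$. Let $g$ be a Borel function with $g(x)\le\nu(A^x)$, taking its values among $0=a_0<a_1<\dots<a_k\le1$. Set
\[
E^i=\{g\ge a_i\},\qquad a_i(h)=R^V_h(a_i),\qquad p_i(h)=R^U_h(\mu(E^i)).
\]
If $x\in(E^i)_h$, there is $x'\in E^i$ with $d(x,x')<h$. Then $(A_h)^x\supset(A^{x'})_h$, so that $\nu((A_h)^x)\ge a_i(h)$. The sets $(E^i)_h$ decrease with $i$, and Fubini's theorem yields
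\[
\mu\otimes\nu(A_h)\ge m(h):=\sum_{i=1}^k\big(a_i(h)-a_{i-1}(h)\big)p_i(h).
\]
The function $f_h=\sum_i(a_i(h)-a_{i-1}(h))\mathbf 1_{[0,p_i(h))}$ belongs to $\mathcal S$ and has integral $m(h)$. Moreover
\begin{align*}
m'(h)&=\sum_i\big(V(a_i(h))-V(a_{i-1}(h))\big)p_i(h)+\sum_i\big(a_i(h)-a_{i-1}(h)\big)U(p_i(h))\\
&=\int V(f_h)+\int U(f_h^*)\ \ge\ W(m(h)).
\end{align*}
By \eqref{eq:comp} for $W$, we get $\mu\otimes\nu(A_h)\ge R^W_h(\int_X g\,d\mu)$. Letting $g(x)$ increase to $\nu(A^x)$ gives $\mu\otimes\nu(A_h)\ge R^W_h(\mu\otimes\nu(A))$. It remains to compare derivatives at $h=0$.
\end{proof}

Without symmetry, \eqref{eq:and} must be supplemented with its counterpart for unions,
\begin{equation}\label{eq:or}
J(a+b-ab)\le(1-a)J(b)+(1-b)J(a),\qquad a,b\in[0,1],
\end{equation}
which is \eqref{eq:and} for the function $J(1-\cdot)$.

\begin{lem}\label{lem:concave}
If $M\in\mathcal C$ is concave and satisfies \eqref{eq:and} and \eqref{eq:or}, then \eqref{eq:UVW} holds with $U=V=W=M$.
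\end{lem}

\begin{proof}
Fix $t=\int f$ and a finite set containing the values of $f$. The laws on this set with mean $t$ form a polytope, on which $\int M(f)+\int M(f^*)$ is concave. The vertices of the polytope have at most two atoms. So it suffices to prove that
\[
M(t)\le pM(a)+(1-p)M(b)+(a-b)M(p)
\]
when $0<p<1$, $0\le b\le a\le1$ and $pa+(1-p)b=t$. For fixed $p$ and $t$, the pair $(a,b)$ runs over a segment, on which the right-hand side is concave. At one endpoint $a=b=t$ and there is equality. At the other one $b=0$ or $a=1$, and the inequality is \eqref{eq:and} or \eqref{eq:or}.
\end{proof}

We shall apply these lemmas to one value of $t$ at a time, with a non-symmetric function adapted to $t$. For $t\in(0,1)$, define
\[
M_t(s)=\min\Big\{\frac{J_1(s)}{J_1(t)},\ \frac{J_1(1-s)}{J_1(1-t)}\Big\},\qquad s\in[0,1].
\]
By concavity of the logarithm, $\ell(s)=\log(1/s)/(1-s)$ decreases on $(0,1)$. Therefore
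\begin{equation}\label{eq:rho}
\frac{J_1(1-s)}{J_1(s)}=\frac{\ell(1-s)}{\ell(s)}\quad\text{is increasing on }(0,1).
\end{equation}

\begin{theo}\label{th:exact}
Let $J$ be symmetric, with $J/J_1$ non-decreasing on $(0,1)$. Then for every space,
\[
I_\mu\ge J\ \Longrightarrow\ I_{\mu^\infty}\ge J .
\]
\end{theo}

\begin{proof}
Fix $t\in(0,1)$. The function $M_t$ is concave, and it belongs to $\mathcal C$ because $J_1(s)\le1-s$. By \eqref{eq:rho}, $M_t/J_1$ is non-decreasing. Thus, for $a,b\in(0,1)$,
\[
\frac{M_t(ab)}{ab}=\frac{M_t(ab)}{J_1(ab)}\Big(\log\frac1a+\log\frac1b\Big)\le\frac{M_t(a)}a+\frac{M_t(b)}b .
\]
This is \eqref{eq:and}. Since $M_t(1-\cdot)=M_{1-t}$, \eqref{eq:or} holds too.

Next, $J(s)\ge J(t)J_1(s)/J_1(t)$ for $s\ge t$. By symmetry, $J(s)\ge J(t)J_1(1-s)/J_1(1-t)$ for $s\le t$. Hence $\mu$ admits $cM_t$ whenever $0<c<J(t)$. By Lemmas \ref{lem:product} and \ref{lem:concave}, so do all its powers. As $M_t(t)=1$, every set of measure $t$ in $X^n$ has boundary measure at least $J(t)$. The same argument applies at $1-t$.
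\end{proof}

\begin{rem}
For concave $J$ and under $(\mathcal H)$, this criterion appears in \cite{BH}. Theorem \ref{th:exact} also covers the non-concave functions treated in \cite[Theorem 3]{BH} by means of Beckner-type inequalities. These are suprema of multiples of $m(t)=t-t^{1+\alpha}$ and $m(1-t)$, with $0<\alpha\le1$. Indeed $m(t)/J_1(t)=\alpha/\ell(t^\alpha)$ increases, while $m(t)/J_1(1-t)=\frac{1-t^\alpha}{1-t}\cdot\frac1{\ell(1-t)}$ decreases.
\end{rem}

\section{Tensorization with optimal constants}

We first identify the function $J^\flat$ of \eqref{eq:flat}. The next lemma implies that it is the largest minorant of $J$ to which Theorem \ref{th:exact} applies.

\begin{lem}\label{lem:flat}
Let $J$ be symmetric. Then $J^\flat$ is symmetric, $J^\flat\le J$, and $J^\flat/J_1$ is non-decreasing. For $D\in[1,+\infty)$, we have $J\le DJ^\flat$ if and only if $D(J)\le D$.
\end{lem}

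\begin{proof}
All the claims except monotonicity can be read off \eqref{eq:flat}, using the symmetry of $J$. By \eqref{eq:rho}, the minimum defining $M_t(s)$ is given by its first term if $s\ge t$, and by the second one if $s\le t$. Thus $J^\flat(t)=\inf_{0<s<1}J(s)/M_t(s)$, that is
\[
\frac{J^\flat(t)}{J_1(t)}=\inf_{0<s<1}J(s)\max\Big\{\frac1{J_1(s)},\ \frac{J_1(1-t)}{J_1(t)}\cdot\frac1{J_1(1-s)}\Big\}.
\]
By \eqref{eq:rho} again, this is non-decreasing in $t$.
\end{proof}

Here are our main results.

\begin{theo}\label{th:dir}
Every space satisfies $I_{\mu^\infty}\ge I_\mu^\flat$. In particular, if $J$ is symmetric and $D(J)\le D<+\infty$, then
\[
I_\mu\ge J\ \Longrightarrow\ I_{\mu^\infty}\ge\frac JD .
\]
For each $D\ge1$ the factor $1/D$ is optimal, even if $J$ is required to be concave and $\mu$ to be an even log-concave measure on $\R$.
\end{theo}

\begin{theo}\label{th:rev}
Assume that $I_\mu>0$ on $(0,1)$, or that $(\mathcal R)$ holds. Then $I_{\mu^\infty}$ is finite and continuous on $[0,1]$, and
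\begin{equation}\label{eq:rev}
\frac{I_{\mu^\infty}(t)}t\le\Big(1+\frac{\log t}{\log s}\Big)\frac{I_{\mu^\infty}(s)}s\qquad\text{for all }s,t\in(0,1).
\end{equation}
In particular $D(I_{\mu^\infty})\le2$. The constant $2$ is optimal, even among even log-concave measures on $\R$.
\end{theo}

Together they describe the infinite-dimensional profile of an arbitrary space. Let $K(\mu)$ be the smallest $K\ge1$ such that $I_\mu\le KI_{\mu^\infty}$, and $K(\mu)=+\infty$ if there is none.

\begin{cor}\label{cor:main}
Let $(X,d,\mu)$ be a space.
\begin{enumerate}[label=(\roman*)]
\item If $I_\mu>0$ on $(0,1)$, then
\[
I_\mu^\flat\le I_{\mu^\infty}\le2I_\mu^\flat\qquad\text{and}\qquad \tfrac12D(I_\mu)\le K(\mu)\le D(I_\mu).
\]
The constant in each of these four inequalities is optimal.
\item Otherwise $I_\mu^\flat=0$, and $I_{\mu^\infty}$ vanishes on a dense subset of $[0,1]$. Under $(\mathcal R)$ it vanishes everywhere.
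\end{enumerate}
\end{cor}

\begin{rem}
In (ii), vanishing everywhere cannot be expected in general. For the uniform measure on two points, $I_{\mu^\infty}$ is zero at dyadic rationals and infinite elsewhere.
\end{rem}

\subsection{Proof of Theorem \ref{th:dir}}

By Lemma \ref{lem:flat}, Theorem \ref{th:exact} applies to $I_\mu^\flat$ and gives $I_{\mu^\infty}\ge I^\flat_\mu$. If $I_\mu\ge J$, then $I_\mu^\flat\ge J^\flat\ge J/D$.

For the optimality, consider the concave symmetric function
\begin{equation}\label{eq:B}
B(t)=e\,J_1\big(\min(t,1-t,1/e)\big).
\end{equation}
It belongs to $\mathcal C$ and equals $1$ on $[1/e,1-1/e]$. The ratio $B/J_1$ is constant up to $1/e$ and increases afterwards, by \eqref{eq:rho} and since $J_1$ decreases on $[1/e,1]$. Given $D\ge1$, let $J=\min(DB,1)$ and $\nu=\nu_J$. The function $J$ is concave, and $D(J)\le D$ because $B\le J\le DB$. Let $L$ be a half-line with $\nu(L)=1/e$. The density at its endpoint is $J(1/e)=1$. So $L^k\subset\R^k$ has measure $e^{-k}$, and for large $k$,
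\[
I_{\nu^\infty}(e^{-k})\le(\nu^k)^+(L^k)=ke^{1-k}=B(e^{-k})=\frac{J(e^{-k})}D .
\]
This completes the proof. \qed

\subsection{Proof of Theorem \ref{th:rev}}

The heart of the matter is a consequence of the two-point inequalities. Its proof follows the recursion which generates lexicographic sets, the extremal sets of edge-isoperimetry in the discrete cube (see \cite{Ha}, and \cite{EKL} for biased measures).

\begin{prop}\label{prop:lex}
Let $P:[0,1]\to[0,+\infty]$ satisfy $P(0)=P(1)=0$, \eqref{eq:and} and \eqref{eq:or}. Assume that $P$ is bounded on some interval of positive length. Then $P$ is bounded, it tends to $0$ at both endpoints, and
\[
\frac{P(t)}t\le\Big(1+\frac{\log t}{\log s}\Big)\frac{P(s)}s\qquad\text{for all } s,t\in(0,1).
\]
\end{prop}

\begin{proof}
Suppose that $P\le C$ on $[\alpha,\beta]$, where $0<\alpha<\beta<1$. As in \cite{BH}, we iterate \eqref{eq:and} to get $P(a^k)\le ka^{k-1}P(a)$. So $P\le Ck\beta^{k-1}$ on $[\alpha^k,\beta^k]$. Consecutive intervals of this form overlap for large $k$, hence $P$ tends to $0$ at $0$. The same argument for $P(1-\cdot)$ gives the limit at $1$. Choose $\varepsilon\in(0,1)$ such that $P\le1$ on $[0,\varepsilon]\cup[1-\varepsilon,1]$, and $k$ such that $(1-\varepsilon)^k\le\varepsilon$. Every $t\ge\varepsilon$ is the $k$-th power of a point of $[1-\varepsilon,1]$, so $P\le k$ everywhere.

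Now fix $s\in(0,1)$ and put
\[
c=\frac{P(s)}s,\qquad G(t)=c\Big(t+\frac{J_1(t)}{\log(1/s)}\Big),\qquad\Delta=\sup_{[0,1]}(P-G)\in[0,+\infty).
\]
We have to show that $\Delta=0$. Let $u\in[0,1]$. Since $G(su)=csu+sG(u)$, inequality \eqref{eq:and} gives
\[
P(su)\le csu+sP(u)\le G(su)+s\Delta .
\]
Since $G$ is concave and $G(1)=c$, inequality \eqref{eq:or} gives
\[
P\big(s+(1-s)u\big)\le cs+(1-s)P(u)\le G\big(s+(1-s)u\big)+(1-s)\Delta .
\]
Every point of $[0,1]$ has one of these two forms. Thus $\Delta\le\max(s,1-s)\Delta$, and $\Delta=0$.
\end{proof}

The lower limits for two sets may be attained along different sequences; this is the reason for $(\mathcal R)$ in \cite{BH}. We avoid the difficulty by fixing the sequence first. For a sequence $\mathbf h=(h_j)$ of positive numbers tending to $0$, let
\[
P_{\mathbf h}(t)=\inf\Big\{\limsup_{j\to\infty}\frac{\mu^n(A_{h_j})-t}{h_j}:\ n\ge1,\ A\subset X^n\text{ Borel},\ \mu^n(A)=t\Big\}.
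\]
Define $\overline P$ in the same way with $\limsup_{h\to0^+}$. Then $P_{\mathbf h}\le\overline P$, and
\begin{equation}\label{eq:inf}
I_{\mu^\infty}(t)=\inf_{\mathbf h}\min\big(P_{\mathbf h}(t),P_{\mathbf h}(1-t)\big).
\end{equation}
For $A\subset X^m$ and $A'\subset X^n$, the $h$-enlargement of $A\times A'$ is $A_h\times A'_h$, and that of $(A\times X^n)\cup(X^m\times A')$ is $(A_h\times X^n)\cup(X^m\times A'_h)$. If the upper limits for $A$ and $A'$ are finite, the measures of their enlargements converge to their own measures. As upper limits are subadditive, $\overline P$ and all the $P_{\mathbf h}$ satisfy \eqref{eq:and} and \eqref{eq:or}, on every space. They vanish at $0$ and $1$.

\begin{lem}\label{lem:bounded}
If $I_\mu>0$ on $(0,1)$, or if $(\mathcal R)$ holds, then $\overline P$ is bounded on some interval of positive length.
\end{lem}

\begin{proof}
For an integer $k\ge1$, let $E_k$ be the set of $u\in[0,1]$ for which some Borel set $A\subset X$ satisfies $\mu(A)=u$ and $\mu(A_h)\le u+kh$ for all $h>0$.

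We claim that $E_k$ is closed. Let $u_j\in E_k$ tend to $u$, with corresponding sets $A^j$. By separability, we may assume that the functions $\min(1,d(\cdot,A^j))$ converge pointwise to a $1$-Lipschitz function $g$. The set $A=\{g=0\}$ contains $\limsup_jA^j$, so $\mu(A)\ge u$. For $h\le1$ we have $A_h\subset\{g<h\}\subset\liminf_j(A^j)_h$, so $\mu(A_h)\le u+kh$. This forces $\mu(A)=u$, and the bound is trivial for $h>1$. The claim follows.

The union $E=\bigcup_kE_k$ contains $\mu(A)$ whenever $\mu(A_h\setminus A)=O(h)$ as $h\to0$. Under $(\mathcal R)$, it is therefore all of $[0,1]$. Suppose now that $I_\mu>0$ on $(0,1)$. Pick $x_0$ in the support of $\mu$, and let $F$ be the distribution function of $d(\cdot,x_0)$. Since $\mu$ is not a Dirac mass, $0<F<1$ on some interval $(0,r_0)$. Let $Z$ be the set of points of this interval where $F$ has a finite derivative. For $r\in Z$, the closed ball of radius $r$ shows that
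\[
F(r)\in E\qquad\text{and}\qquad F'(r)\ge I_\mu(F(r))>0 .
\]
Let $q$ be the quantile function of $F$. Then $|q^{-1}(Z)|=\int_ZdF\ge\int_ZF'(r)\,dr>0$. As $F$ is continuous at the points of $Z$, we have $q^{-1}(Z)\subset F(Z)\subset E$.

In both cases some $E_k$ has positive Lebesgue measure. By Steinhaus' theorem, the sum of two sets of positive measure contains an interval. Taking logarithms, so does $\{ab:\ a,b\in E_k\}$. On this set $\overline P\le2k$, by \eqref{eq:and}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rev}]
By Lemma \ref{lem:bounded}, Proposition \ref{prop:lex} applies to $\overline P$, and to each of the functions $P=P_{\mathbf h}$ and $P=P_{\mathbf h}(1-\cdot)$. Taking the infimum as in \eqref{eq:inf} proves \eqref{eq:rev}. If $t\le s$ then $1\le\log t/\log s$, so \eqref{eq:rev} gives $D(I_{\mu^\infty})\le2$.

All these functions $P$ are dominated by $\omega=\max(\overline P,\overline P(1-\cdot))$, which is bounded and tends to $0$ at both endpoints. For $0<t<s<1$, \eqref{eq:and} and \eqref{eq:or} yield
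\[
P(t)\le P(s)+\omega\Big(\frac ts\Big),\qquad P(s)\le P(t)+\omega\Big(\frac{s-t}{1-t}\Big).
\]
These bounds pass to $I_{\mu^\infty}$. Together with $I_{\mu^\infty}\le\omega$, they prove continuity on $[0,1]$.

It remains to show that $2$ is optimal. For a small $p>0$, let $N=\min(Q,p)$ and $J=Q+N$. This function is concave, symmetric, and belongs to $\mathcal C$. In view of the identity $aQ(b)+bQ(a)=Q(ab)+Q(a)Q(b)$, condition \eqref{eq:and} for $J$ reads
\[
Q(a)Q(b)+aN(b)+bN(a)\ge N(ab).
\]
If $N=Q$ at both $a$ and $b$, this follows from the same identity. Otherwise, put $m=\min(ab,p)\ge N(ab)$. If $N(a)=Q(a)$ and $N(b)=p$, the left-hand side is at least $ap+(1-a)ab\ge m$; the symmetric case is identical. If $N(a)=N(b)=p$, it is at least $m\big((1-a)(1-b)+a+b\big)\ge m$.

By Lemmas \ref{lem:product} and \ref{lem:concave}, the log-concave measure $\nu=\nu_J$ satisfies $I_{\nu^\infty}=I_\nu=J$. Take $s=p\log(1/p)>p$. As $p\to0$,
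\[
\frac{J(p)}{J_1(p)}\sim\frac2{\log(1/p)},\qquad\frac{J(s)}{J_1(s)}\sim\frac1{\log(1/p)} .
\]
Hence $D(I_{\nu^\infty})$ tends to $2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
(i) The two theorems and Lemma \ref{lem:flat} give $I_\mu^\flat\le I_{\mu^\infty}\le2(I_{\mu^\infty})^\flat\le2I_\mu^\flat$. By the same lemma, $D(I_\mu)$ is the best constant in $I_\mu\le DI^\flat_\mu$, whence the bounds on $K(\mu)$. The examples of Section 3.1 have $K(\nu)=D(I_\nu)=D$, and $I_{\nu^\infty}=I_\nu^\flat$ when $D=1$. The examples just above have $K(\nu)=1$ and $\sup_{(0,1)} I_{\nu^\infty}/I^\flat_\nu=D(I_\nu)\to2$.

(ii) Let $I_\mu(s)=0$ with $0<s<1$. Then $I_\mu^\flat=0$ by \eqref{eq:flat} and symmetry. By \eqref{eq:inf}, there are functions $P_j\ge I_{\mu^\infty}$ which vanish at $0$, satisfy \eqref{eq:and} and \eqref{eq:or}, and are such that $P_j(s)\to0$. The set $\{u:\ P_j(u)\to0\}$ contains $0$ and is stable under $u\mapsto su$ and $u\mapsto s+(1-s)u$. The images of these two contractions cover $[0,1]$, so the set is dense. Under $(\mathcal R)$ we conclude by continuity.
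\end{proof}

\section{Two spaces with the same profile}

Corollary \ref{cor:main} shows that, for positive profiles, tensorization up to a constant is a property of $I_\mu$. Tensorization without loss is not.

\begin{theo}\label{th:counter}
There exist a continuous symmetric function $J$ satisfying \eqref{eq:and}, and probability measures $\mu$ on $(\R^2,\|\cdot\|_\infty)$ and $\nu$ on $\R$, with positive continuous densities, such that
\[
I_\mu=I_\nu=J,\qquad I_{\mu^\infty}=J,\qquad I_{\nu^2}(t_0)<J(t_0)\ \text{ for some }t_0\in(0,1).
\]
\end{theo}

In particular, concavity cannot be dropped from Bobkov's criterion \eqref{eq:and}. The mechanism is that the optimal half-lines of $\nu$ are nested and can be assembled into a staircase, whereas the optimal half-planes of $\mu$ change direction with their measure.

The function $J$ will be a perturbation, near $1/2$, of the function $B$ defined in \eqref{eq:B}. Since $B/J_1$ is non-decreasing, $B$ satisfies \eqref{eq:and}, by the computation in the proof of Theorem \ref{th:exact}. Lemma \ref{lem:concave} gives
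\begin{equation}\label{eq:Bf}
B\Big(\int f\Big)\le\int B(f)+\int B(f^*),\qquad f\in\mathcal S.
\end{equation}
Note also that $B\ge4Q$, because $B(x)/Q(x)=e\,\ell(x)\ge e^2/(e-1)>4$ for $x\le1/e$.

We need a stability version of \eqref{eq:Bf}. For $f\in\mathcal S$ with integral $t$, write $\delta(f)=\int(f-t)_+=\int(t-f)_+$. Fix $\delta_0=e^{-9}/20$ and $\eta=\delta_0^4$.

\begin{lem}\label{lem:stab}
If $f\in\mathcal S$ and $|\int f-\frac12|\le\eta$, then
\[
\int B(f)+\int B(f^*)\ge1+\min\big\{4\delta(f),\,4\delta(f^*),\,\eta\big\}.
\]
\end{lem}

The proof treats separately the sets which are close to a half-plane and those which are not. Such a dichotomy is used for the Euclidean enlargement by Yu \cite{Yu}, following Glaudo. Our second case is an elementary two-variable relative of the theorem of Friedgut, Kalai and Naor \cite{FKN}.

\begin{proof}
Let $t=\int f$.

\emph{First case: $\min(\delta(f),\delta(f^*))\le\delta_0$.} Exchanging $f$ and $f^*$ if necessary, assume that $\delta(f)\le\delta_0$. Let $g=1-f^*$ on $[0,t-\frac1{20}]$, $g=f^*$ on $[t+\frac1{20},1]$, and $g=0$ in between. Then
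\[
\int g=\int\Big(|f-t|-\frac1{20}\Big)_+ .
\]
We have $\delta(f)=\int_t^1f^*=\int_0^t(1-f^*)$ and $f^*$ is non-increasing, so $g\le20\delta_0=e^{-9}$. For $x\le e^{-9}$, $B(x)\ge24x\ge4Q(x)+20x$. Consequently
\[
B(f^*)\ge4Q(f^*)+20g\qquad\text{on }[0,1].
\]
On the other hand $B(x)=1$ for $|x-t|\le\frac1{10}$, so $B(x)\ge1-20(|x-t|-\frac1{20})_+$ for all $x$. Hence $\int B(f)\ge1-20\int g$. Adding up and using Jensen's inequality,
\[
\int B(f)+\int B(f^*)-1\ge4\int Q(f^*)=4\iint\big(f(x)-f(x')\big)_+\,dx\,dx'\ge4\delta(f).
\]

\emph{Second case: $\delta(f),\delta(f^*)>\delta_0$.} On the unit square, let $\chi(x,y)=\mathbf 1_{y<f(x)}$ and
\[
u(x)=f(x)-t,\qquad v(y)=f^*(y)-t,\qquad G=t+u+v,\qquad w=\chi-G .
\]
The functions $1,u,v,w$ are orthogonal in $L^2$, so $Q(t)=\|u\|^2+\|v\|^2+\|w\|^2$. Therefore
\[
\int Q(f)+\int Q(f^*)=2Q(t)-\|u\|^2-\|v\|^2=Q(t)+\|w\|^2 .
\]
Since $Q(\chi)=0$, we have $Q(G)=w\,(\chi+G-1)$, where $|\chi+G-1|\le2$. Also, $Q(G)+2uv$ is a sum of functions of one variable, and these are orthogonal to $uv$. Thus
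\[
2\|u\|^2\|v\|^2=-\iint Q(G)\,uv\le2\|w\|\,\|u\|\,\|v\| .
\]
As $\|u\|\ge\int|u|=2\delta(f)$, and likewise for $v$, we obtain $\|w\|\ge\|u\|\|v\|\ge4\delta_0^2$. Finally
\[
\int B(f)+\int B(f^*)\ge4Q(t)+4\|w\|^2\ge1-4\eta^2+64\eta\ge1+\eta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:counter}]
Let $\varepsilon=\eta/5$. Writing $r=|x-\frac12|$, define
\[
\varphi_1(x)=\min\big\{\varepsilon,\ 3(2\varepsilon-r)_+\big\},\qquad
\varphi_2(x)=\min\big\{\varepsilon,\ 3(r-\tfrac32\varepsilon)_+,\ 3(5\varepsilon-r)_+\big\}.
\]
These functions are symmetric and $3$-Lipschitz, and vanish for $r\ge\eta$. Their graphs consist of one and two trapezoids respectively, whose tops have length larger than $2\varepsilon$. Set $U_i=B+\varphi_i$ and $J=\min(U_1,U_2)$. All three functions belong to $\mathcal C$.

\emph{Step 1: the measures.} Let $\varphi$ be $\varphi_1$, $\varphi_2$ or their minimum. We check that $B+\varphi$ is subadditive. Take $a\le b$ with $a+b<1$. If $\varphi(a+b)=0$, the subadditivity of $B$ suffices. Otherwise $|a+b-\frac12|\le\eta$ and $B(a+b)=1$. If $b<1/e$, then $B(a)+B(b)\ge e(a+b)>1+\varepsilon$. If $b\ge1/e$, then $B(b)=1$ and $a\le\frac14$, so that $B(a)\ge4Q(a)\ge3a\ge\varphi(a+b)-\varphi(b)$. By Proposition \ref{prop:line} we may therefore define
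\[
\mu=\nu_{U_1}\otimes\nu_{U_2},\qquad \nu=\nu_J .
\]
The densities are continuous and positive everywhere, since $U_1,U_2,J\in\mathcal C$. We have $I_\nu=J$, and coordinate half-planes show that $I_\mu\le J$.

\emph{Step 2: the powers of $\mu$.} We claim that for $f\in\mathcal S$ with integral $t$,
\begin{equation}\label{eq:phi}
\varphi_i(t)\le\int\varphi_i(f)+\min\{4\delta(f),\eta\}.
\end{equation}
The bound by $\eta$ is clear, and we may assume that $\varphi_i(t)>0$. The connected component of $t$ in $\{\varphi_i\ge\varphi_i(t)\}$ contains the top of a trapezoid. So it contains $[t,t+\varepsilon]$ or $[t-\varepsilon,t]$. In the first case, since $0\le\varphi_i\le\varepsilon$,
\[
\varphi_i(t)-\varphi_i(x)\le(x-t)_++3(t-x)_+\qquad\text{for all }x\in[0,1].
\]
In the second case the coefficients $1$ and $3$ are exchanged. Substituting $f$ for $x$ and integrating proves \eqref{eq:phi}.

Next, for all $i,j\in\{1,2\}$,
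\begin{equation}\label{eq:mixed}
\min(U_i,U_j)(t)\le\int U_i(f)+\int U_j(f^*).
\end{equation}
If $|t-\frac12|>\eta$, this follows from \eqref{eq:Bf}. Otherwise, \eqref{eq:phi} for $(\varphi_i,f)$ and for $(\varphi_j,f^*)$ gives
\[
\min(\varphi_i,\varphi_j)(t)\le\int\varphi_i(f)+\int\varphi_j(f^*)+\min\{4\delta(f),4\delta(f^*),\eta\},
\]
and \eqref{eq:mixed} follows from Lemma \ref{lem:stab}.

By Lemma \ref{lem:product} and \eqref{eq:mixed} with $i=j$, the measure $\nu_{U_i}^n$ admits $U_i$ for every $n$. One more application, with $i\ne j$, shows that $\nu_{U_1}^n\otimes\nu_{U_2}^n$ admits $J$. Up to a permutation of the coordinates, this measure is $\mu^n$. Hence $I_\mu=I_{\mu^\infty}=J$. Taking $f=b\mathbf 1_{[0,a)}$ in \eqref{eq:mixed} and minimizing over $i,j$, we also see that $J$ satisfies \eqref{eq:and}.

\emph{Step 3: the square of $\nu$.} Let $a=\frac12+2\varepsilon$, $b=\frac12+\frac32\varepsilon$ and $t_0=\frac{a+b}2$. Then
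\[
J(a)=J(b)=J(\tfrac12)=1,\qquad J(t_0)=1+\tfrac34\varepsilon .
\]
Let $F$ be the distribution function of $\nu$, and consider the staircase
\[
A=\big\{(x,y):\ F(y)\le b\big\}\cup\big\{(x,y):\ x\le0,\ F(y)\le a\big\}.
\]
Its measure is $t_0$, and $\nu^2(A_h)=F(h)F(F^{-1}(a)+h)+(1-F(h))F(F^{-1}(b)+h)$. Since $F'=J(F)$,
\[
(\nu^2)^+(A)=\tfrac12J(a)+\tfrac12J(b)+(a-b)J(\tfrac12)=1+\tfrac12\varepsilon<J(t_0).\qedhere
\]
\end{proof}

\begin{rem}
By Corollary \ref{cor:main}, two spaces with the same positive profile have infinite-dimensional profiles within a factor $2$ of each other. Theorem \ref{th:counter} shows that the supremum of this ratio is larger than $1$. We do not know its value.
\end{rem}

\section{A consequence for geometric influences}

Let $\mu$ be a probability measure on $\R$ and $A\subset\R^n$ a Borel set. Following Keller, Mossel and Sen \cite{KMS}, the geometric influence of the $i$-th coordinate is
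\[
\mathcal I_i^{\mathcal G}(A)=\int_{\R^{n-1}}\mu^+(A_i^z)\,d\mu^{n-1}(z),
\]
where $A_i^z\subset\R$ is the section obtained by fixing the other coordinates at $z$. Assume that $\mu$ is even and log-concave, with a positive and $C^1$-bounded density, and that $I_\mu\ge J$ for a symmetric $J$ with $D=D(J)<+\infty$. Theorem 7 of \cite{BH} states that, for a universal $\kappa>0$,
\begin{equation}\label{eq:KKL}
\max_i\mathcal I_i^{\mathcal G}(A)\ge\frac\kappa{D^3}\,\mu^n(A)\,\mu^n(A^c)\,J\Big(\frac1n\Big).
\end{equation}
Our results turn this into a bound by the infinite-dimensional profile itself.

\begin{cor}
For $\mu$ as above and every Borel set $A\subset\R^n$,
\[
\max_i\mathcal I_i^{\mathcal G}(A)\ge\kappa\,\mu^n(A)\,\mu^n(A^c)\,I_\mu^\flat\Big(\frac1n\Big)\ge\frac\kappa2\,\mu^n(A)\,\mu^n(A^c)\,I_{\mu^\infty}\Big(\frac1n\Big).
\]
In particular, \eqref{eq:KKL} holds with $D$ in place of $D^3$.
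\end{cor}

\begin{proof}
By Lemma \ref{lem:flat}, we may apply \eqref{eq:KKL} to $I_\mu^\flat$ with $D=1$. The second inequality comes from Corollary \ref{cor:main}, and the last claim from $I_\mu^\flat\ge J/D$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} F.~Barthe. Infinite dimensional isoperimetric inequalities in product spaces with the supremum distance. \emph{J. Theoret. Probab.}, 17(2):293--308, 2004.

\bibitem{BH} F.~Barthe and B.~Huou. Perimeters, uniform enlargement and high dimensions. \emph{Bernoulli}, 23, 2017. Statements are numbered as in arXiv:1411.3564.

\bibitem{Bo96} S.~G. Bobkov. Extremal properties of half-spaces for log-concave distributions. \emph{Ann. Probab.}, 24(1):35--48, 1996.

\bibitem{Bo97} S.~G. Bobkov. Isoperimetric problem for uniform enlargement. \emph{Studia Math.}, 123(1):81--95, 1997.

\bibitem{BoH97} S.~G. Bobkov and C.~Houdr\'e. Some connections between isoperimetric and Sobolev-type inequalities. \emph{Mem. Amer. Math. Soc.}, 129, 1997.

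\bibitem{BoH00} S.~G. Bobkov and C.~Houdr\'e. Weak dimension-free concentration of measure. \emph{Bernoulli}, 6(4):621--632, 2000.

\bibitem{BL} B.~Bollob\'as and I.~Leader. Edge-isoperimetric inequalities in the grid. \emph{Combinatorica}, 11:299--314, 1991.

\bibitem{EKL} D.~Ellis, N.~Keller and N.~Lifshitz. On a biased edge isoperimetric inequality for the discrete cube. arXiv:1702.01675, 2017.

\bibitem{FKN} E.~Friedgut, G.~Kalai and A.~Naor. Boolean functions whose Fourier transform is concentrated on the first two levels. \emph{Adv. in Appl. Math.}, 29(3):427--437, 2002.

\bibitem{Ha} L.~H. Harper. Optimal assignments of numbers to vertices. \emph{J. Soc. Indust. Appl. Math.}, 12:131--135, 1964.

\bibitem{KMS} N.~Keller, E.~Mossel and A.~Sen. Geometric influences. \emph{Ann. Probab.}, 40(3):1135--1166, 2012.

\bibitem{Mi} E.~Milman. On the role of convexity in functional and isoperimetric inequalities. \emph{Proc. Lond. Math. Soc. (3)}, 99(1):32--66, 2009.

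\bibitem{Yu} L.~Yu. Dimension-free isoperimetry near Gaussian contact points. arXiv:2610.18351, 2026.

\end{thebibliography}

\end{document}
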